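\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{OP}{Open Problem}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Sparse tours through random points:\\
strict monotonicity and the approach to the critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c(\delta)$ be the limiting average edge-length of the shortest cycle
through a proportion $\delta$ of $n$ random points in a cube of volume $n$.
In every dimension $d\ge2$ we prove that
(i) $c(\delta)$ is strictly increasing;
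(ii) $c(\delta)-c(0+)=O(\delta^{1/(2d-2)})$, up to a logarithmic factor if $d=2$;
(iii) the shortest cycle through $m$ of the points has average edge-length
tending to $c(0+)$ if and only if $\log n\ll m\ll n$;
(iv) the length of the shortest path from the origin through $m$ Poisson points
has variance $o(m)$.
In the plane $\delta c(\delta)$ is strictly convex.
These results answer questions of Aldous and Krikun.
A power-law lower bound in (ii) remains open.
\end{abstract}

\section{Introduction}

Throughout, $d\ge2$ and $\xi$ is a Poisson process of unit intensity in $\Reals^d$.

Two of the first questions about a percolation model are whether the percolation
function vanishes at the critical point, and how fast it grows just above it.
Aldous and Krikun \cite{AK} introduced a model in which the constraint is on the
average edge-length of a path, rather than on each edge. Their function
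$c(\delta)$ is the least average edge-length with which one can visit a proportion
$\delta$ of the points in a large cube. It runs from a critical value $c(0+)$ to
the traveling salesman constant $c(1)$ of Beardwood, Halton and Hammersley
\cite{BHH}, and its inverse is the counterpart of the percolation function.
The main theorem of \cite{AK} shows that several definitions of the critical value
agree and that $c$ is non-decreasing. It leaves open the possibility that $c$ is
constant near $0$, so that a positive proportion of the points could be visited at
the critical cost. We exclude this in every dimension, bound the growth of $c$
near $0$, and draw two consequences. All of this is stated in Theorem \ref{T1}.

Later work has touched the model from two sides. Paths from the origin belong to
the continuous greedy paths model of Gou\'er\'e and Marchand \cite{GM}, for which
Verges \cite{V1,V2} proved strong laws and large deviation estimates. Visiting $k$
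out of $n$ points is the $k$-TSP, for which Blanchard, Jacquillat and Jaillet
\cite{BJJ} found the expected optimal length in the plane up to constant factors.
These papers do not determine how the constant depends on $\delta$. That dependence
is better understood in the mean-field model, which we recall in section
\ref{sec-mf}.

\section{The strict monotonicity theorem}

\paragraph{Cycles in a cube.}
Place $n$ independent uniform points in $[0,n^{1/d}]^d$. For $1\le m\le n$, write
$L(n,m)$ for the least length of a cycle visiting $m$ of them.

\paragraph{Paths from the origin.}
Write $T_m$ for the least length of a path which starts at the origin and visits
$m$ distinct points of $\xi$.

\medskip
We use the following parts of \cite[Theorem 1]{AK}.

\begin{TheoremA}[Aldous and Krikun]
For $0<\delta\le1$, $L(n,\lceil\delta n\rceil)/(\delta n)$ converges in
probability to a constant $c(\delta)$. The function $c$ is continuous and
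non-decreasing, $\delta c(\delta)$ is convex, and $c(0+)>0$. Moreover
$T_m/m\to c(0+)$ in probability.
\end{TheoremA}

The letter $A$ denotes a finite constant depending only on $d$, whose value may
change from line to line. Put
\[
\psi(\delta)=\sqrt{\delta\log(2/\delta)}\quad(d=2),\qquad
\psi(\delta)=\delta^{1/(2d-2)}\quad(d\ge3).
\]

\begin{Theorem}\label{T1}
Let $d\ge2$.
\begin{itemize}
\item[(a)] The function $c(\delta)$ is strictly increasing on $(0,1]$.
If $d=2$ then $\delta c(\delta)$ is strictly convex on $(0,1]$.
\item[(b)] $c(\delta)-c(0+)\le A\psi(\delta)$ for $0<\delta\le1$.
\item[(c)] Let $1\le m_n\le n$. Then $L(n,m_n)/m_n\to c(0+)$ in probability
if and only if $m_n/\log n\to\infty$ and $m_n/n\to0$.
\item[(d)] $\var(T_m)=o(m)$. If $d\ge3$ then $\var(T_m)\le Am/\log m$ for $m\ge2$.
\end{itemize}
\end{Theorem}

\subsection{Discussion}

Part (a) solves Open Problem 2 of \cite{AK}. Part (c) solves their Open Problem 5,
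which asks for the convergence when $m_n=o(n)$ exceeds every power of $\log n$,
and identifies the exact range. The ``if'' half of (c) is the easy one, needing
only a tail bound of a kind also found in \cite{V2}. Part (d) proves the weaker of
the two assertions in their Open Problem 4, which is posed for $d=2$. We do not
prove the stronger one, $\var(T_m)\asymp m^{2/3}$.

Their Open Problem 1 asks whether $c(\delta)-c(0+)\asymp\delta^\alpha$ for some
$\alpha$, or else for bounds on $\alpha$. Part (b) gives $\alpha\ge1/(2d-2)$.
In the other direction we prove only that $c(\delta)-c(0+)$ is positive.

\begin{OP}
Show that $c(\delta)-c(0+)\ge\delta^{A}$ for all small $\delta$.
\end{OP}

Our proof of strict convexity uses the fact that in the plane the fluctuations of
the number of points in a square are as large as its perimeter.

\begin{OP}
Is $\delta c(\delta)$ strictly convex when $d\ge3$?
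\end{OP}

\subsection{The mean-field model}\label{sec-mf}

On the complete graph with independent exponential edge-lengths, Aldous \cite{A05}
predicted the exponent $\alpha=1/3$, and \cite{AK} suggested that the Euclidean
model might share it. Part (b) shows that this is false for $d=2$. The mean-field
prediction was itself corrected by Ding and Goswami \cite{DG}: at distance $\eta$
above the critical value, the proportion of points that can be visited is
$\exp(-\Theta(\eta^{-1/2}))$. See A\"id\'ekon and Hu \cite{AH} for sharper results.
Thus the mean-field version of $c(\delta)-c(0+)$ has order $\log^{-2}(1/\delta)$,
and by (b) no finite dimension behaves in this way.

\section{Proofs}

Section \ref{sec-profit} collects tools and restates part (a) of Theorem \ref{T1}
in terms of a profit function. Part (a) is then proved in \ref{sec-plane} for
$d=2$ and in \ref{sec-high} for $d\ge3$; the latter is the main argument of the
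paper. Parts (b), (c), (d) are proved in \ref{sec-upper}, \ref{sec-range},
\ref{sec-var}.

\subsection{The profit function}\label{sec-profit}

Write $c_0=c(0+)$. A path or cycle $\pi$ visits distinct points and may be empty.
It has $\#\pi$ points and length $\ell(\pi)$. Paths or cycles are \emph{disjoint}
if no point is visited by two of them. By the triangle inequality, skipping points
never increases length, so any closed curve through a set of points can be
shortened to a cycle through that set. A region $Q$ has volume $|Q|$ and contains
$N(Q)$ points of $\xi$. When $R$ is a power of $2$, an \emph{$R$-cube} is a cube of
side $R$ in the standard dyadic grid. ``W.h.p.''\ means with probability tending
to $1$.

We need three standard facts. The first is the Mecke formula
\cite[Chapter 4]{LP}: for $f\ge0$, summing over ordered $M$-tuples $y$ of distinct
points of $\xi$,
\begin{equation}\label{mecke}
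E\sum_y f(\xi,y)=\int_{(\Reals^d)^M}Ef(\xi\cup y,y)\,dy .
\end{equation}
Second, let $P_\rho$ and $E_\rho$ refer to intensity $\rho$. If the event $\EE$
depends only on the points in $W$, the Cauchy--Schwarz inequality applied to the
likelihood ratio gives
\begin{equation}\label{tilt}
P(\EE)\ge P_\rho(\EE)^2\exp\bigl(-(\rho-1)^2|W|\bigr).
\end{equation}
Third, let $f$ be the greatest number of points of $\xi$ on a cycle of length at
most $t$ in a given cube, or on a path of length at most $t$ from the origin.
Changing one point changes $f$ by at most $1$, and the event $f\ge b$ is certified
by $b$ points. So Talagrand's inequality (\cite{T95}, in the form
\cite[Theorem 7.7.1]{AS}) gives, for integers $b\ge1$ and for $u>0$,
\begin{equation}\label{tal}
P(f\ge b)\,P(f\le b-u)\le e^{-u^2/(4b)} .
\end{equation}
That inequality concerns product spaces, and passes to $\xi$ by the binomial
approximation to the Poisson process.

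\begin{Lemma}[joining paths]\label{Ljoin}
Given $K$ disjoint paths in a cube of side $s$, there is a cycle through their
points whose length exceeds their total length by at most $AsK^{1-1/d}$.
\end{Lemma}

\begin{proof}
The $2K$ ends, counted with multiplicity, lie on a tour of length at most
$AsK^{1-1/d}$ \cite[Chapter 2]{Steele}. Add this tour, and a second copy of every
other edge of it. The resulting graph is connected with even degrees, so it has an
Euler circuit.
\end{proof}

Since $L(n,m)$ is monotone in $m$ and $\delta c(\delta)$ extends continuously to
$[0,1]$, Theorem A gives
\begin{equation}\label{unif}
\max_{1\le m\le n}\ n^{-1}\bigl|L(n,m)-m\,c(m/n)\bigr|\to0
\quad\mbox{in probability.}
\end{equation}
By conditioning and rescaling, this also applies to a cube containing a Poisson or
binomial number of uniform points, when the mean tends to infinity.

For $\lambda>0$ define the \emph{profit} of $\pi$ as
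$\Pi(\pi)=\lambda\,\#\pi-\ell(\pi)$. Let $Z(Q,\lambda)$ be the greatest profit of a
cycle in $\xi\cap Q$, and let $Z_s(\lambda)=Z([0,s)^d,\lambda)$. Adding a point
increases $Z(Q,\lambda)$ by an amount in $[0,\lambda]$. In particular
$0\le Z(Q,\lambda)\le\lambda N(Q)$, so \eqref{unif} implies
\begin{equation}\label{defF}
s^{-d}EZ_s(\lambda)\to F(\lambda):=\sup_{0<\delta\le1}\delta(\lambda-c(\delta)).
\end{equation}
The function $F$ is convex and continuous, and vanishes on $(0,c_0]$.

\begin{Proposition}\label{PF}
For every $d\ge2$, $F(\lambda)=o(\lambda-c_0)$ as $\lambda\downarrow c_0$.
If $d=2$ then $F$ is differentiable on $(0,\infty)$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T1}(a), given Proposition \ref{PF}]
Suppose $c(\delta_1)=c(\delta_2)$ with $\delta_1<\delta_2$. The convex function
$\delta c(\delta)$ then agrees with a linear function at $0,\delta_1,\delta_2$, and
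hence on $[0,\delta_2]$. So $c(\delta_2)=c_0$ and
$F(\lambda)\ge\delta_2(\lambda-c_0)$, a contradiction.

If $\delta c(\delta)$ is affine on $[\delta_1,\delta_2]$, with slope $\lambda$,
then $\lambda>0$ and both $\delta_1$ and $\delta_2$ attain the supremum in
\eqref{defF}. Both are then subgradients of $F$ at $\lambda$, which is impossible
when $d=2$.
\end{proof}

\subsection{Strict convexity in the plane}\label{sec-plane}

Here $d=2$. We adapt the argument of Aizenman and Wehr \cite{AW} that disorder
rounds first-order transitions, using a covering by good squares of many sizes as
in Dario, Harel and Peled \cite{DHP}. We write $\len$ for the length of part of a
curve, counted with multiplicity.

\begin{Lemma}[cutting along a square]\label{Lcut}
Let $\gamma$ be a polygonal curve which meets an open square $Q$ of side $R$.
\begin{itemize}
\item[(a)] $\gamma\cap Q$ lies on a closed curve of length at most
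$\len(\gamma\cap Q)+10R$.
\item[(b)] $(\gamma\setminus Q)\cup\partial Q$ lies on a curve of length at most
$\len(\gamma\setminus Q)+10R$ which coincides with $\gamma$ outside $\bar Q$.
It is closed if $\gamma$ is, and otherwise has the same ends as $\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
Join each end of $\gamma$ lying in $Q$ to $\partial Q$ by a segment of length at
most $R/2$. The feet of these segments and the places where $\gamma$ enters or
leaves $Q$ are even in number, counted with multiplicity, and divide $\partial Q$
into arcs. Take the segments, $\partial Q$, and a second copy of every other arc.
Together with either $\gamma\cap Q$ or $\gamma\setminus Q$ they form a connected
graph, which has an Euler circuit or trail of the required kind.
\end{proof}

By (a), if a square $Q$ is partitioned into squares $Q_i$ of side $R$ then
\begin{equation}\label{sub}
Z(Q,\lambda)\le\sum_i\bigl(Z(Q_i,\lambda)+10R\bigr).
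\end{equation}
With Lemma \ref{Ljoin} this gives $|EZ_{2R}(\lambda)-4EZ_R(\lambda)|\le AR$.
Dividing by $4R^2$ and summing over $R,2R,4R,\dots$, we obtain
\begin{equation}\label{finite}
|EZ_R(\lambda)-R^2F(\lambda)|\le AR\qquad(R>0,\ \lambda>0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{PF} for $d=2$]
It suffices to prove differentiability. Fix $\lambda>0$ and $0<\eta<1/2$, and let
$\theta$ be the left derivative of $F$ at $\lambda$. Let $K$ be a large constant.
For a square $Q$ of side $R$ put
\[
h_R=\frac{\lambda K}{R},\qquad
D(Q)=\frac{Z(Q,\lambda+h_R)-Z(Q,\lambda)+21R}{h_RR^2}\ \ge0 .
\]
Call $Q$ \emph{good} if $D(Q)\le\theta+3\eta$.

\emph{Good squares cover most of the plane.}
Let $\rho=(1+K/R)^{-2}$, so that $(\lambda+h_R)\sqrt\rho=\lambda$. By scaling and
\eqref{finite}, $E_\rho Z(Q,\mu)$ is within $AR$ of
$\sqrt\rho\,R^2F(\mu\sqrt\rho)$ for every $\mu>0$. By convexity
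$F(\lambda)-F(\lambda\sqrt\rho)\le\theta h_R$. Hence
$E_\rho D(Q)\le\theta+A/(\lambda K)$, and we fix $K$ to make this at most
$\theta+\eta$. Since $(1-\rho)R\le2K$, Markov's inequality and \eqref{tilt} give
\[
P(D(Q)\le\theta+2\eta)\ge p:=e^{-4K^2}\Bigl(\frac{\eta}{\theta+2\eta}\Bigr)^2
\quad\mbox{for all }R.
\]
Let $Q_0\subset Q_1\subset\cdots$ be squares, with $Q_j$ of side $2^j$. Then
$\liminf_jD(Q_j)\le\theta+2\eta$ with probability at least $p$. Deleting the points
in a fixed $Q_i$ changes $D(Q_j)$ by $O(2^{-j}N(Q_i))$. So the $\liminf$ is a tail
variable of the independent sequence $\xi\cap(Q_j\setminus Q_{j-1})$, and by
Kolmogorov's zero-one law some $Q_j$ is good almost surely.

Now choose the sequence at random, independently of $\xi$, letting $Q_{j-1}$ be a
uniformly chosen quarter of $Q_j$. For some $J$, one of $Q_0,\dots,Q_J$ is good
with probability at least $1-\eta$. By translation invariance, the good dyadic
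squares with sides in $[1,2^J]$ therefore cover an expected proportion at least
$1-\eta$ of $[0,s)^2$, whenever $2^J$ divides $s$. The uncovered set is a union of
unit squares, so by Cauchy--Schwarz the expected number of points in it is at most
$\sqrt{2\eta}\,s^2$.

\emph{An optimal cycle has few points in a good square.}
Let $\lambda'=\lambda+\eta h_{2^J}$ and let $\Gamma$ attain $Z_s(\lambda')$.
Suppose $\Gamma$ has $k\ge1$ points in a square $Q\subset[0,s)^2$ of side
$R\le2^J$. Attach an optimal cycle of $Q$ to the curve of Lemma \ref{Lcut}(b), at
extra length at most $R$. The result is no more profitable than $\Gamma$, so
\[
\lambda'k-\len(\Gamma\cap Q)\ge Z(Q,\lambda')-11R\ge Z(Q,\lambda)-11R .
\]
By Lemma \ref{Lcut}(a),
$(\lambda+h_R)k-\len(\Gamma\cap Q)\le Z(Q,\lambda+h_R)+10R$.
Subtracting gives $(1-\eta)k\le D(Q)R^2$.

Sum this over the maximal squares of the covering, and use
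$Z_s(\lambda')-Z_s(\lambda)\le(\lambda'-\lambda)\#\Gamma$. As $s\to\infty$ we get
\[
\frac{F(\lambda')-F(\lambda)}{\lambda'-\lambda}
\le\frac{\theta+3\eta}{1-\eta}+\sqrt{2\eta}.
\]
The left side is at least the right derivative of $F$ at $\lambda$. Let
$\eta\downarrow0$.
\end{proof}

\subsection{Strict monotonicity for $d\ge3$}\label{sec-high}

The idea is to divide an optimal cycle into two cycles, and let each take points
from the other. Neither can become more profitable than the original, so when
$F(\lambda)$ is small there can be few opportunities to gain in this way. A tight
cluster of points near both cycles is such an opportunity. From this we deduce
that the visits to a typical cube of fixed side $R$ all lie in one short arc.
Poisson fluctuations force that arc to have profit of order $R^{d/2}$, which is
much larger than $R$. So the arc is itself worth taking from a greater distance,
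and the argument repeats on a larger scale. Eventually the arc is too short to
have appreciable density in its cube.

Fix $\lambda>c_0$. No constant below depends on $\lambda$. Let $s$ tend to infinity
through powers of $2$, and work in $[0,s)^d$. Write $Z=Z_s(\lambda)$ and let
$\Gamma$ be a cycle attaining it. Divide the cube into equal dyadic \emph{cells},
taken as large as possible subject to having side at most $1$ and diameter at most
$c_0/4$. A cell is \emph{visited} if it contains a point of $\Gamma$.

An \emph{arc} is a path formed by consecutive points of $\Gamma$. The \emph{span}
$\sigma(Q)$ of a cube $Q$ is the least number of points in an arc containing all
the points of $\Gamma$ in $Q$. For powers of two $R,k\ge1$ put
\[
v(R,k)=\limsup_s\ s^{-d}\,E\,\#\{\mbox{visited cells lying in $R$-cubes of span}>k\}.
\]
Let $v$ be the same $\limsup$ for all visited cells. A cube of span at most $k$
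contains at most $k$ of them, so
\begin{equation}\label{vtotal}
v\le v(R,k)+kR^{-d}.
\end{equation}

\paragraph{Splitting at level $q$.}
If $\#\Gamma\ge q$, cut $\Gamma$ into disjoint arcs, called \emph{blocks}, each
with between $q$ and $2q$ points. Give the blocks independent uniform colors in
$\{1,2\}$, and use Lemma \ref{Ljoin} to join those of color $i$ into a cycle
$\Gamma_i$. If $\#\Gamma<q$, take $\Gamma_1=\Gamma$ and $\Gamma_2$ empty. In both
cases $\Gamma_1$ and $\Gamma_2$ are disjoint, and with
$e_q=As(N([0,s)^d)/q)^{1-1/d}$ we have
\begin{equation}\label{split}
\Pi(\Gamma_1)+\Pi(\Gamma_2)\ge Z-e_q,\qquad Ee_q\le As^dq^{-2/3}.
\end{equation}

Say that two cycles \emph{share} a cube if each has a point in it. The next lemma
compares two small bonuses by a local modification, in the manner of Aizenman and
Grimmett \cite{AG}.

\begin{Lemma}[shared cubes]\label{Lshare}
For each power of two $R\ge1$ there is $\kappa>0$, depending only on $R$ and $d$,
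such that
\[
E\max\Bigl(\Pi(\pi_1)+\Pi(\pi_2)
+\kappa\,\#\{R\mbox{-cubes shared by }\pi_1,\pi_2\}\Bigr)\le2EZ,
\]
where the maximum is over pairs of disjoint cycles in $\xi\cap[0,s)^d$.
\end{Lemma}

\begin{proof}
Choose an integer $M$ with $c_0M/2\ge2\sqrt d\,R+2$. Divide each $R$-cube into
equal subcubes, called \emph{grains}, of diameter at most $1/(8M)$ and volume $w$.
Call an $R$-cube \emph{heavy} if one of its grains contains at least $M$ points.

If disjoint cycles share a heavy cube, one of them omits at least half of $M$ such
points. It can collect these by a detour of length at most $2\sqrt d\,R+1$, which
raises its profit by at least $1$. Do this in every shared heavy cube. The two
cycles need no longer be disjoint, but each still has profit at most $Z$. Hence
\[
\Pi(\pi_1)+\Pi(\pi_2)+\sum_{Q\ \mathrm{shared}}\ind\{Q\mbox{ heavy}\}\le2Z .
\]
We replace the bonus $\ind\{Q\mbox{ heavy}\}$ by $\kappa$, one cube at a time, and
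show that the expected maximum of the left side never increases.

Fix $Q$, and let every other cube carry one of the two bonuses. Let $Y$ be the
maximum when $Q$ carries no bonus. Let $Y'$ be the same maximum restricted to
pairs sharing $Q$, and put $G=Y-Y'\in[0,\infty]$. With a bonus $\beta\ge0$ at $Q$,
the maximum is $Y+(\beta-G)_+$. Let $\EE=\{Q\mbox{ heavy},\ G\le1/2\}$.

Suppose $G\le1/4$ and $Q$ is not heavy. Take a pair attaining $Y'$, and a grain
$B\subset Q$ containing a point of its first cycle. Add any $M$ points to $B$.
The bonuses of other cubes are unaffected. So $Y$ increases by at most $\lambda M$,
while a detour through the new points shows that $Y'$ increases by at least
$\lambda M-1/4$. The new configuration thus lies in $\EE$ and has fewer than $2M$
points in $B$. By \eqref{mecke},
\[
w^MP(G\le\tfrac14,\ Q\mbox{ not heavy})
\le\sum_{B\subset Q}E\bigl[N(B)^M;\ \EE,\ N(B)<2M\bigr]
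\le\frac{R^d}{w}(2M)^MP(\EE).
\]
Therefore $P(G\le1/4)\le CP(\EE)$, where $C\ge1$ depends only on $R$ and $d$.
With $\kappa=1/(4C)$,
\[
E(\kappa-G)_+\le\kappa P(G\le\tfrac14)\le\tfrac14P(\EE)
\le E(\ind\{Q\mbox{ heavy}\}-G)_+ . \qedhere
\]
\end{proof}

Let $k\ge2$ and split at level $q=k/2$. An $R$-cube of span greater than $k$ meets
at least two blocks, so it is shared by $\Gamma_1$ and $\Gamma_2$ with conditional
probability at least $1/2$. By \eqref{split} and Lemma \ref{Lshare}, the expected
number of such cubes is at most $2(EZ+Ee_q)/\kappa$. Thus
\begin{equation}\label{start}
v(R,k)\le C_R\bigl(F(\lambda)+k^{-2/3}\bigr),
\end{equation}
where $C_R$ depends only on $R$ and $d$. This constant grows far too quickly with
$R$ for \eqref{start} to be used directly in \eqref{vtotal}. It serves to start
the following recursion.

\begin{Lemma}[change of scale]\label{Lscale}
For powers of two $R'\ge R\ge1$, $k\ge1$ and $k'\ge4k$,
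\[
v(R',k')\le v(R,k)+A\frac{R'}{R^{d/2}}
+A\frac{k}{R'}\bigl(F(\lambda)+(k')^{-2/3}\bigr).
\]
\end{Lemma}

\begin{proof}
For an $R$-cube $Q$, let $Q'$ be the $R'$-cube containing it. Let $H_Q\ge0$ be the
decrease in $Z$ when all points of $\xi$ in $Q$ are deleted. Put
$x=4\sqrt d\,R'$. A cell counted in $v(R',k')$ but not in $v(R,k)$ lies in an
$R$-cube $Q$ of one of two types:
\begin{itemize}
\item[(i)] $H_Q\le x$;
\item[(ii)] $H_Q>x$, $\ 1\le\sigma(Q)\le k$ and $\sigma(Q')>k'$.
\end{itemize}

\emph{Type (i).} The function $g=\min(H_Q,x+1)$ does not decrease when a point is
added in $Q$. A point added in a visited cell can be reached from $\Gamma$ by a
detour of length at most $c_0/2$, so it raises $Z$ by at least $c_0/2$. If that
cell lies in $Q$ and $H_Q\le x$, it raises $g$ by at least $\min(c_0/2,1)$. So by
\eqref{mecke},
\begin{align*}
E\bigl[\#\{\mbox{visited cells in }Q\};\ H_Q\le x\bigr]
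&\le A\int_QE\bigl[g(\xi\cup y)-g(\xi)\bigr]\,dy\\
&=A\,E\bigl[g(\xi)(N(Q)-R^d)\bigr]\le A(x+1)R^{d/2}.
\end{align*}
Summing over the $(s/R)^d$ cubes gives the second term.

\emph{Type (ii).} Let $I_Q$ be an arc attaining $\sigma(Q)$. Both its ends lie in
$Q$. Deleting $I_Q$ from $\Gamma$ leaves a cycle with no point in $Q$ and with
length at most $\ell(\Gamma)-\ell(I_Q)+\sqrt d\,R$. Hence
\begin{equation}\label{rich}
\Pi(I_Q)\ge H_Q-\sqrt d\,R\ge3\sqrt d\,R'.
\end{equation}
Choose a maximal disjoint family among these arcs, and let $J$ be its size. Every
$I_Q$ meets a chosen arc, and all have at most $k$ points. So together they
contain at most $3kJ$ points, and this bounds the number of visited cells in cubes
of type (ii).

Split at level $q=k'/4\ge k$. A chosen arc $I_Q$ meets at most two blocks, which
together form an arc with at most $k'$ points. Since $\sigma(Q')>k'$, some other
block has a point $z$ in $Q'$. With conditional probability at least $1/4$, all of
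$I_Q$ has the color opposite to that of $z$. In that case insert into the cycle
through $z$ a detour from $z$, along $I_Q$, and back. Its length is at most
$\ell(I_Q)+2\sqrt d\,R'$, so by \eqref{rich} it raises the profit by at least $R'$.

The chosen arcs are disjoint, so all these insertions can be made without either
cycle collecting a point twice. Each resulting cycle has profit at most $Z$.
Averaging over the colors and using \eqref{split},
\[
2Z\ge Z-e_q+JR'/4 .
\]
Thus $3kJ\le12k(Z+e_q)/R'$, which gives the third term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PF} for $d\ge3$]
Take integers $n>i\ge5$. For $i\le j\le n$ put
\[
b_j=(3/2)^j,\qquad\beta_j=2+\frac{n-j}2,\qquad
R_j=2^{\lceil b_j\rceil+2j},\qquad k_j=2^{\lceil b_j\beta_j\rceil}.
\]
For $j<n$ we have $b_{j+1}\beta_{j+1}-b_j\beta_j=b_j(\beta_{j+1}-1)/2\ge3$, so
$k_{j+1}\ge4k_j$. Also
\[
\frac{R_{j+1}}{R_j^{3/2}}\le2^{3-j},\qquad
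\frac{k_j}{R_{j+1}k_{j+1}^{2/3}}\le2^{1+b_j(\beta_j-\beta_{j+1}-3/2)}=2^{1-b_j},
\qquad\frac{k_n}{R_n^3}\le2^{1-b_n}.
\]
Apply \eqref{start} at $(R_i,k_i)$, then Lemma \ref{Lscale} at each step, and
finally \eqref{vtotal} at $(R_n,k_n)$. Since $F(\lambda)\to0$ as
$\lambda\downarrow c_0$,
\[
\limsup_{\lambda\downarrow c_0}v\le C_{R_i}k_i^{-2/3}
+A\sum_{j\ge i}\bigl(2^{-j}+2^{-b_j}\bigr).
\]
Let $n\to\infty$, so that $k_i\to\infty$ with $R_i$ fixed, and then let
$i\to\infty$. This shows that $v\to0$ as $\lambda\downarrow c_0$.

Finally $Z_s(\lambda)-Z_s(c_0)\le(\lambda-c_0)\#\Gamma$, and $\#\Gamma$ is at most
the number of points of $\xi$ in visited cells. By Cauchy--Schwarz,
$F(\lambda)\le A(\lambda-c_0)\sqrt v$.
\end{proof}

\subsection{An upper bound on $c(\delta)$}\label{sec-upper}

We find many good paths in independent Poisson processes, and cut space into
pieces which separate them. The pieces have a short description, so a single
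Poisson process contains such a family of paths with a probability that is not too
small. Inequality \eqref{tal} then makes a slightly worse family typical.

\begin{proof}[Proof of Theorem \ref{T1}(b)]
We may assume $\delta$ is small. Write $\psi=\psi(\delta)$, and let $r$ be the
power of $2$ with $r^{d-1}\le1/\delta<(2r)^{d-1}$. We let $m\to\infty$ with
$\delta$ fixed. By Theorem A there are $\eps_m\to0$ with
$P(T_m>(c_0+\eps_m)m)\le\eps_m$. Put $s=m^2$ and $K=\lfloor2\delta s^d/m\rfloor$.

Take independent copies $\xi^1,\dots,\xi^K$ of $\xi$, and independent uniform
points $U_1,\dots,U_K$ of $[0,s)^d$. Let $\gamma_i$ be the sequence of $m$ points
of $\xi^i$ on the shortest path from $U_i$ through $m$ points. Replace it by the
empty path if that length exceeds $(c_0+\eps_m)m$. All the $\gamma_i$ lie in a
fixed cube $\Lambda$ of side $s+Am$.

For a dyadic cube $Q$ of side $a\le r$, let $n_Q$ be the number of paths with a
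point in $Q$. The $a$-neighborhood of the points of $\gamma_i$ has volume at most
$Am\min(a^d,a^{d-1})$, and $\gamma_i-U_i$ is independent of $U_i$. So $n_Q$ is
binomial with mean at most $A\delta\min(a^d,a^{d-1})$. Summing over all dyadic
cubes of side at most $r$ which meet $\Lambda$,
\begin{equation}\label{pairs}
E\sum_Qn_Q(n_Q-1)\le As^d\delta^2\sum_{a=r,\,r/2,\,\dots}\min(a^d,a^{d-2})
\le As^d\delta\psi^2 .
\end{equation}

Form a binary \emph{record} as follows. First list, for each $i$, the $r$-cubes
containing a point of $\gamma_i$. These form a subset of a connected set of at
most $Am/r$ cubes, so $A(m/r+\log m)$ bits per path suffice. For large $m$ the
total is at most $As^d\delta\psi^2$. Then go through the dyadic cubes of side at
most $r$ with $n_Q\ge2$, from large to small. For each of the $n_Q$ paths, use
$2^d$ bits to say which children of $Q$ contain a point of it. By \eqref{pairs}
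the record is almost surely finite, with expected length at most
$As^d\delta\psi^2$.

The record determines disjoint regions $W_1,\dots,W_K$ with $\gamma_i\subset W_i$.
Namely, $W_i$ is the union of the maximal dyadic cubes of side at most $r$ which
contain a point of $\gamma_i$ and of no other path.

With probability at least $1/2$, the record has at most $B=As^d\delta\psi^2$ bits
and at least $(1-\sqrt{\eps_m})K$ of the paths are nonempty. So there is one fixed
record which occurs, with that many nonempty paths, with probability at least
$2^{-B-2}$. Using its regions, define a process equal to $\xi^i$ on $W_i$ and to a
further independent copy of $\xi$ elsewhere. The regions are now deterministic, so
this is a Poisson process of unit intensity. On the event just described it
contains all the $\gamma_i$. Lemma \ref{Ljoin} joins them at extra length
$AsK^{1-1/d}=o(s^d)$.

Hence there are deterministic $t=(2\delta c_0+o(1))s^d$ and an integer
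$b=(2\delta-o(1))s^d$ such that the greatest number $f$ of points on a cycle of
length at most $t$ in $\xi\cap\Lambda$ satisfies $P(f\ge b)\ge2^{-B-2}$. By
\eqref{tal},
\[
P\bigl(f\le b-2\sqrt{bB}\bigr)\le2^{B+2}e^{-B}\to0 .
\]
So w.h.p.\ $f\ge\delta's^d$, where $\delta'=2\delta(1-A\psi)\ge\delta$. By
\eqref{unif}, $\delta'c(\delta')\le2\delta c_0$. Therefore
$c(\delta)\le c(\delta')\le c_0/(1-A\psi)$.
\end{proof}

\subsection{The limit for $L(n,m)$}\label{sec-range}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Write $m=m_n$. The $n$ uniform points are the Poisson points of the cube,
conditioned on an event of probability at least $1/(A\sqrt n)$. So an upper bound
on a probability for $\xi$ transfers to them at the cost of a factor $A\sqrt n$.

\emph{Sufficiency.} Suppose $\log n\ll m\ll n$. For fixed $\delta<1$, apply
\eqref{unif} in a subcube of volume $m/\delta$. It gives
$L(n,m)\le(c(\delta)+o(1))m$ w.h.p., and $\delta$ is arbitrary.

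For the lower bound fix a small $\eps>0$. Let $f$ be the greatest number of points
of $\xi$ on a path from the origin of length at most $(1-2\eps)c_0m$. By Theorem A,
$f\le(1-\eps)m$ w.h.p., so \eqref{tal} gives $P(f\ge m)\le2e^{-\eps^2m/4}$ for
large $m$. A cycle through $m$ points of length at most $(1-3\eps)c_0m$ yields such
a path from one of $An$ lattice points. Hence
\[
P\bigl(L(n,m)\le(1-3\eps)c_0m\bigr)\le An^{3/2}e^{-\eps^2m/4}\to0 .
\]

\emph{Necessity.} If $m/n\to\delta>0$ along a subsequence, then along it
$L(n,m)/m\to c(\delta)$ by \eqref{unif}, and $c(\delta)>c_0$ by part (a). If $m$ is
constant along a subsequence, then along it $L(n,m)\to0$ in probability. It
remains to treat a subsequence on which $m\to\infty$ and $m\le C\log n$ for some
constant $C$.

Let $r$ be a large power of $2$, let $\eps>0$ be small, and put
$\rho=(1-\eps)^{-d}$. Choose $\delta<1$ with $c(\delta)<(1+\eps)c_0$, and let $Q$
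be a cube of volume $m/(\delta\rho)$. For $W\subset Q$, let $\EE_W$ be the event
that some $m$ points in $W$ lie on a cycle of length at most $(1-\eps^2)c_0m$. By
\eqref{unif} and scaling, $P_\rho(\EE_Q)\to1$.

Such a cycle lies in a connected union of at most $Am/r$ $r$-cubes. For large $m$
at most $e^{Am/r}$ of these unions meet $Q$. So there is $W\subset Q$ with
$|W|\le Amr^{d-1}$ and $P_\rho(\EE_W)\ge\frac12e^{-Am/r}$. By \eqref{tilt},
\[
P(\EE_Q)\ge\tfrac14\exp\bigl(-Am/r-A(\rho-1)^2r^{d-1}m\bigr).
\]
Choose first $r$ and then $\eps$, depending on $C$, so that this is at least
$\frac14e^{-m/(2C)}\ge\frac14n^{-1/2}$. For large $n$ the cube of volume $n$
contains $n^{3/4}$ disjoint copies of $Q$. Hence
\[
P\bigl(L(n,m)>(1-\eps^2)c_0m\bigr)\le A\sqrt n\,\exp(-n^{1/4}/4)\to0 . \qedhere
\]
\end{proof}

\subsection{The variance of $T_m$}\label{sec-var}

We use the averaging method of Benjamini, Kalai and Schramm \cite{BKS}, with a
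binary encoding and lattice animals as in \cite{DHS,BDG}. The method needs the
optimal path to be sparse. This is automatic in first passage percolation, but
here the path is trying to collect points, and in the plane we deduce its
sparseness from Proposition \ref{PF}.

Let $f$ be a bounded function of independent fair bits, and let $\Delta_if$ be the
change in $f$ when bit $i$ is flipped. Talagrand \cite{T94} proved
\[
\var f\le A\sum_i\frac{\|\Delta_if\|_2^2}
{1+\log(\|\Delta_if\|_2/\|\Delta_if\|_1)} .
\]
Separating the terms in which the ratio of norms exceeds $\theta\ge2$, we get
\begin{equation}\label{l1l2}
\var f\le A\Bigl(\frac{S_2}{\log\theta}+\theta^2S_1\Bigr),
\qquad S_q=\sum_i\|\Delta_if\|_q^2 .
\end{equation}
This extends to countably many bits by martingale convergence.

\paragraph{A penalized path.}
Let $\mu\ge c_0$ be a large constant depending on $d$. Let $Y(x)$ be the minimum of
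\[
(\mbox{length of the path})+\mu(m-k)
\]
over $0\le k\le m$ and over paths from $x$ through $k$ points of $\xi$. Write
$Y=Y(0)$, and let $\pi$ be a path attaining $Y$, chosen as a function of $\xi$. Then
$Y\le\min(T_m,\mu m)$ and $|Y(x)-Y|\le|x|$.

Suppose $\pi$ has $m-j$ points, with $j\ge1$. Take the vertex of $\pi$, the origin
included, with greatest first coordinate. The row of unit cubes following its cube
in the first coordinate direction contains no point of $\pi$. Let $G_j$ be the
position of the $j$th nonempty cube in this row. A detour along the row shows that
$T_m-Y\le A_1G_j-\mu j$, with $A_1$ depending only on $d$. Take $\mu\ge3A_1$. For a
fixed row, $G_j$ is a sum of $j$ independent geometric variables of mean less than
$2$, so $\sup_j(G_j-3j)$ has an exponential tail. There are at most $Am^d$ possible
rows, and therefore $E(T_m-Y)^2\le A\log^2m$.

Let $b$ be the power of $2$ in $[m^{2/5},2m^{2/5})$. Let $\bar Y$ be the average of
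$Y(x)$ over $x\in X=\{0,\dots,b-1\}^d$. We have shown that
\begin{equation}\label{avg}
\var T_m\le2\var\bar Y+Am^{4/5}.
\end{equation}

\paragraph{Influences.}
For each unit cube $z\in\mathbb Z^d$, generate its number of points $N_z$ as the
Poisson quantile of a uniform variable. Take as its points the first $N_z$ terms of
an independent uniform sequence in the cube. Our bits are the binary digits of all
these uniform variables. Let $\VV$ be the set of unit cubes containing a Poisson
point of $\pi$. For $q=1,2$ we claim that
\begin{equation}\label{infl}
\sum_{i\ \mathrm{in\ cube}\ z}E|\Delta_iY|^q\le A\,E[N_z^4;\ z\in\VV].
\end{equation}
Since $\Delta_iY$ has a symmetric distribution, it is enough to consider increases
of $Y$, and these require $z\in\VV$. Flipping the $j$th digit of a coordinate of one
of the $N_z$ points raises $Y$ by at most $2^{1-j}$. Flipping the $j$th digit of the
counting variable raises $Y$ by at most $\mu N_z$, and only if it lowers $N_z$.
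Given $\xi$, that has probability at most $\min(1,2^{-j}eN_z!)$, whose sum over $j$
is at most $AN_z^2$ when $N_z\ge1$. This proves \eqref{infl}.

We apply \eqref{l1l2} to $f=\bar Y$. The set $\VV$ lies in a connected set of at
most $Am$ unit cubes containing the origin. For i.i.d.\ nonnegative weights with all
moments finite, the expected maximum weight of a connected set of $k$ cubes
containing the origin is $O(k)$ \cite{GK}. So Jensen's inequality, translation
invariance and \eqref{infl} give
\[
S_2\le A\,E\sum_{z\in\VV}N_z^4\le Am .
\]
By \eqref{infl} and H\"older's inequality,
\[
S_1\le A\sum_z\Bigl(b^{-d}\sum_{x\in X}E[N_{z-x}^4;\ z-x\in\VV]\Bigr)^2
\le A\sum_zp_z^{3/2},
\]
where $p_z=b^{-d}\sum_{x\in X}P(z-x\in\VV)$. Note that $\sum_zp_z\le m$.

\begin{Lemma}[sparseness in the plane]\label{Lsparse}
Let $d=2$ and $\eta>0$. Call a $b$-cube crowded if it contains more than
$\eta b^2$ points of $\pi$. The number $m_*$ of points of $\pi$ in crowded cubes
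satisfies $Em_*=o(m)$.
\end{Lemma}

\begin{proof}
By Proposition \ref{PF} there is $\lambda=c_0+\eps>c_0$ with
$F(\lambda)<\eps\eta/4$. Fix a power of two $R$ with
$EZ_R(\lambda)+10R<\eps\eta R^2/2$. The terms in \eqref{sub} are i.i.d.\ with
exponential moments. So by Chernoff's bound, w.h.p.\ every $b$-cube $Q$ within
distance $\mu m$ of the origin has $Z(Q,\lambda)\le\eps\eta b^2/2$.

On this event, if a crowded cube $Q$ contains $k$ points of $\pi$, then Lemma
\ref{Lcut}(a) gives
\[
\len(\pi\cap Q)\ge\lambda k-Z(Q,\lambda)-10b\ge(c_0+\eps/2)k-10b .
\]
There are at most $m/(\eta b^2)$ crowded cubes. Removing them one after another by
Lemma \ref{Lcut}(b) leaves a curve from the origin through the other $\#\pi-m_*$
points. Thus, with $T_0=0$,
\[
Y\ge T_{\#\pi-m_*}+(c_0+\eps/2)m_*+\mu(m-\#\pi)-\frac{20m}{\eta b}.
\]
By Theorem A and monotonicity of $T_k$, w.h.p.\ $|T_k-c_0k|=o(m)$ uniformly in
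$k\le m$. Since $\mu\ge c_0$, w.h.p.
\[
c_0m+o(m)\ge T_m\ge Y\ge c_0m+\eps m_*/2-o(m).
\]
So the bounded variable $m_*/m$ tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(d)]
If $d\ge3$ then $p_z\le m/b^d\le m^{-1/5}$, so $S_1\le Am^{9/10}$. For large $m$
take $\theta=m^{1/40}$ in \eqref{l1l2}. With \eqref{avg} this gives
$\var T_m\le Am/\log m$.

If $d=2$, write $p_z=p_z'+p_z''$, where $p_z''$ counts only those unit cubes of
$\VV$ which lie in crowded cubes. The set $z-X$ meets at most four $b$-cubes, so
$p_z'\le4\eta$. Also $p_z''\le1$ and $\sum_zp_z''\le Em_*$. By Lemma \ref{Lsparse},
$S_1\le A\sqrt\eta\,m+o(m)$, and since $\eta$ is arbitrary, $S_1=o(m)$. Now
\eqref{l1l2} and \eqref{avg} give $\limsup_m m^{-1}\var T_m\le A/\log\theta$ for
every $\theta\ge2$.
\end{proof}

\section{Final Remarks}

\subsection{The obstacle to a lower bound}

Lemma \ref{Lshare} says that two cycles passing within distance $R$ of each other
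lose profit by having to stay disjoint. Its proof creates a cluster of order $R$
points, so the constant $\kappa$ decays faster than exponentially in $R$. We use it
with $R$ growing as the density tends to zero, and so cannot obtain a power of
$\delta$. A natural first step toward a power-law lower bound would be to decide
whether Lemma \ref{Lshare} holds with $\kappa$ polynomial in $1/R$ when $\lambda$ is
close to $c(0+)$.

\end{document}
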